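\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newcommand{\sub}[2]{\medskip\noindent{\bf #1.} {\it #2}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cY}{\mathcal Y}
\newcommand{\gr}{\operatorname{gr}^W}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\un}{\mathrm{un}}

\title{Height pairing and nearby cycles for arbitrary degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any one-parameter degeneration of smooth projective varieties, we express the Hodge periods of the limit Hodge structure, framed by algebraic classes, through height pairings on the strata of a normal crossing fiber. The formula is exact. Over a number field it gives, in every dimension, the error term in the congruence conjectured by Bloch and proved by Beilinson. We also extend that congruence to semi-quasihomogeneous singularities, and show that it fails for some isolated threefold singularities.
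\end{abstract}

\maketitle

\section*{\S1. Introduction: the results and an outline of the argument}

\sub{1.1}{Framed Hodge structures.}
Varieties and cycles are defined over a subfield $k\subset\C$, and cohomology is that of complex points. Cycles and (graded-polarizable mixed) Hodge structures have rational coefficients.

A \emph{framing} of a Hodge structure $H$ is a pair of morphisms $a:\Q(0)\to\gr_0H$ and $b:\gr_{-2}H\to\Q(1)$. Two framed structures are \emph{equivalent}, written $\sim$, if they are connected by a chain of morphisms respecting the framings. Their \emph{sum} is the direct sum, framed by $(a,a')$ and $b+b'$; cf.~\cite{BGSV}.

In $(W_0H/W_{-3}H)_\C$ the class $a(1)$ has a lifting $a_F\in F^0$ and a real lifting $a_\R$ whose difference lies in $W_{-2}$. The \emph{Hodge period} is $\langle H\rangle:=\operatorname{Re}b(a_F-a_\R)$, where $\Q(1)=2\pi i\Q$. It is additive and depends only on the equivalence class. For $c\in\C^\times\otimes\Q$ let $[c]$ be the extension of $\Q(0)$ by $\Q(1)$ in which the Hodge lifting of $1$ minus a rational lifting is $\log c$. Thus $\langle[c]\rangle=\log|c|$.

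\sub{1.2}{The height pairing} (\cite{B1}, \cite{Bl}, \cite{H}).
Let $C$, $D$ be homologically trivial cycles on a smooth projective variety $Y$, with $C$ of codimension $p$ and $D$ of dimension $p-1$. Let $a_C\in\gr_0H^{2p-1}(Y\sm|C|)(p)$ be the class with coboundary $cl(C)\in H^{2p}_{|C|}(Y)(p)$. Let $b_D$ be the functional on $\gr_{-2}H^{2p-1}(Y,|D|)(p)$ whose composition with the coboundary from $H^{2p-2}(|D|)(p)$ is $\int_D$. When the supports are disjoint, they frame
$$E_{C,D}:=H^{2p-1}(Y\sm|C|,|D|)(p).$$
Let $\phi$ be a rational function on a subvariety $V$ of codimension $p-1$. If $V\cap|D|$ is finite and $\phi$ is a unit there, then
\begin{equation}E_{\dv\phi,D}\sim[\phi(V\cdot D)].\tag{1.2.1}\end{equation}
The class $\langle C,D\rangle_Y$ of $\langle E_{C,D}\rangle$ in $\R/\Q\log|k^\times|$ depends only on the rational equivalence classes of $C$ and $D$. We write $\equiv$ for equality in this group.

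\sub{1.3}{Earlier work.}
Let $S$ be a smooth affine curve, $0\in S(k)$, and $t$ a parameter at $0$ which is invertible elsewhere. Let $X$ be smooth of pure dimension $n\ge2$, and let $f:X\to S$ be projective and smooth over $S\sm\{0\}$. Fix $p+q=n$. We study the unipotent part of the limit Hodge structure,
$$H:=\psi_t^{\un}H^{2p-1}(X_s)(p),$$
with its logarithm of monodromy $N$.

Suppose that $p=q$ and that $X_0$ has isolated singularities whose projectivized tangent cones are smooth. Let $Y$ be the blowup of $X_0$ at these points. Beilinson \cite{B2} proved a conjecture of Bloch: the height pairing of cycles on the exceptional divisor of $Y$ is congruent to a Hodge period of $H$ modulo $\Q\log|k^\times|$.\footnote{In \cite{B2} the map $f$ is only assumed proper. We use projectivity to move cycles.} His argument is motivic and does not exhibit the difference of the two numbers. It was conditional on the compatibility of the Hodge realization with the six functors; a realization with this property has since been constructed by Tubach \cite{T}.

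For nodal curves, Bloch, de Jong and Sert\"oz \cite{BlJS1} found the exact error term. The problem of doing so in all dimensions is raised in \cite[1.2]{BlJS2}. An analogue for degenerating configurations of linear spaces is treated in \cite{BaS}. Below we drop the conditions on $p$ and on the singularities, and we compute the error term.

\sub{1.4}{Bloch systems.}
Since $H$ depends only on the family over $S\sm\{0\}$, we may assume by Hironaka's theorem that $\dv t=\sum e_iY_i$ has simple normal crossings. Order the indices. For a nonempty set $K$ of them put
$$Y_K=\bigcap_{i\in K}Y_i,\qquad e_K=\prod_{i\in K}e_i,\qquad \epsilon(i,K)=(-1)^{\#\{j\in K:\,j<i\}}.$$
\emph{The letter $I$ always denotes a nonempty set of even size, and $J$ a set of odd size.}

A \emph{system of codimension $p$} is a collection $A=(A_I)$, where $A_I$ is a cycle of codimension $p-|I|/2$ on $Y_I$. With $A_\emptyset=0$, its boundary consists of the classes
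\begin{equation}
(\partial A)_J=\sum_{i\notin J}\epsilon(i,J)A_{J\cup i}+\sum_{i\in J}\epsilon(i,J)e_i\,A_{J\sm i}\cdot Y_i\ \in CH^{p-(|J|-1)/2}(Y_J).\tag{1.4.1}
\end{equation}
Call $A$ a \emph{Bloch system} if every $(\partial A)_J$ is homologically trivial.

The operator $\partial$ lifts the differential of the weight spectral sequence (see 3.1). So a Bloch system $A$ of codimension $p$ defines a class $a_A\in\gr_0H$, and a Bloch system $B$ of codimension $q$ defines a functional $b_B=\sum e_I^{-1}\int_{B_I}$ on $\gr_{-2}H$. Put
$$E^\psi_{A,B}:=(H,a_A,b_B).$$
By semisimplicity of pure Hodge structures, every framing of $H$ arises in this way over $\bar k$ if the $Y_I$ satisfy the Hodge conjecture. This is always so when $\dim X_s\le4$.

\sub{1.5}{The main theorem.}
In \S2 we put $A$, $B$ in general position and construct cycles $C_J$ that are rationally equivalent to $(\partial A)_J$ and disjoint from $D_J:=e_J^{-1}(\partial B)_J$. The construction also yields an element $c\in k^\times\otimes\Q$. It is an explicit product of values of rational functions, see (2.3.1), and it does not depend on the embedding of $k$ in $\C$.

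\begin{thm}
For all Bloch systems $A$, $B$ of codimensions $p$, $q$ one has
\begin{equation}E^\psi_{A,B}\sim[c]+\sum_JE_{C_J,D_J}.\tag{1.5.1}\end{equation}
Hence $\langle E^\psi_{A,B}\rangle=\log|c|+\sum_J\langle E_{C_J,D_J}\rangle$ in $\R$, and
\begin{equation}\langle E^\psi_{A,B}\rangle\equiv\sum_Je_J^{-1}\langle(\partial A)_J,(\partial B)_J\rangle_{Y_J}.\tag{1.5.2}\end{equation}
\end{thm}

In the situation of \cite{B2}, blowing up the singular points in $X$ gives a fiber made of $Y$ and disjoint projective spaces. Bloch systems are then the Bloch cycles of \cite[1.6]{B2}. The projective spaces contribute nothing to (1.5.2), which becomes Beilinson's congruence.

\sub{1.6}{The error term over a number field.}
Let $k$ be a number field. An extension of a cycle to a regular proper model over the local ring $O_{\mathfrak p}$ is \emph{admissible} if it is orthogonal to all vertical cycles. On a smooth model, every extension of a homologically trivial cycle is admissible. At bad primes, the existence of models and admissible extensions $\cC$, $\cD$ is the usual assumption under which one defines the Beilinson--Bloch height
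$$h_Y(C,D)=\sum_{\sigma:k\to\C}\langle E_{C,D}\rangle_\sigma-\sum_{\mathfrak p}(\cC\cdot\cD)_{\mathfrak p}\log\mathrm N\mathfrak p\ \in\R .$$
Whenever the heights are defined, the theorem in 1.5 and the product formula give an equality of real numbers
\begin{equation}
\sum_Je_J^{-1}h_{Y_J}((\partial A)_J,(\partial B)_J)=\sum_\sigma\langle E^\psi_{A,B}\rangle_\sigma+\sum_{\mathfrak p}\varepsilon_{\mathfrak p}\log\mathrm N\mathfrak p,\tag{1.6.1}
\end{equation}
where $\varepsilon_{\mathfrak p}=-v_{\mathfrak p}(c)-\sum_J(\cC_J\cdot\cD_J)_{\mathfrak p}$. On a normal crossing model this has a closed form. Bars denote closures.

\begin{thm}
Let $\mathcal X$ be a regular flat model of $X$ over $O_{\mathfrak p}$ such that the closures $\cY_i$ of the $Y_i$ are proper and all their intersections $\cY_K$ are regular and flat. Put $\Xi=\dv t-\sum e_i\cY_i$. Let $\Phi_J$ be vertical cycles on $\cY_J$ such that $(\partial\bar A)_J+\Phi_J$ is admissible. Then, for these models,
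$$\varepsilon_{\mathfrak p}=\sum_Ie_I^{-1}(\Xi\cdot\bar A_I\cdot\bar B_I)_{\cY_I}-\sum_Je_J^{-1}(\Phi_J\cdot(\partial\bar B)_J)_{\cY_J}.$$
In particular $\varepsilon_{\mathfrak p}=0$ if the $\cY_K$ are smooth and $\Xi=0$.
\end{thm}

\sub{1.7}{Isolated singularities.}
Bloch's congruence involves only the resolution of $X_0$, so one can ask when the other strata may be omitted. Return to 1.3, with $n=2p$ and with arbitrary isolated singularities of $X_0$. Let $\tilde X\to X$ be a projective embedded resolution which is an isomorphism away from the singular points. On it $\dv t=Y_0+\sum_{i>0}e_iY_i$, where $Y=Y_0$ is the strict transform. Put $P=\bigcup_{i>0}Y_i$ and $Z=Y\cap P$.

A \emph{Bloch cycle} is a $(p-1)$-cycle on $Z$ which is homologically trivial on $Y$. For $n=2$ it must also have degree zero over each singular point. There are natural maps
\begin{equation}H_c^{n-1}(Y\sm Z)(p)\to H\to H^{n-1}(Y\sm Z)(p).\tag{1.7.1}\end{equation}
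For Bloch cycles $C$, $D$, the class $a_C$ has a unique lifting to $\gr_0H$ killed by $N^2$, and $b_D$ has a unique extension to $\gr_{-2}H$ killing the image of $N^2$ (see 5.1). They define a framed structure $E^\psi_{C,D}$. In \cite{B2} one has $N^2=0$, and this is the framing used there.

\begin{thm}
Consider the congruence $\langle E^\psi_{C,D}\rangle\equiv\langle C,D\rangle_Y$.

{\rm(i)} Suppose that the singularities are semi-quasihomogeneous and that $\tilde X$ dominates the weighted blowup. Then the congruence holds for all Bloch cycles pulled back from the exceptional divisor of the weighted blowup of $X_0$ {\rm(see 5.2)}.

{\rm(ii)} Suppose that $n=4$ and that $N$ has no Jordan block of size $3$ on $H$. Then each Bloch cycle can be changed by a cycle homologically trivial on $Z$ so that the congruence holds for all pairs. No change is needed if the components of $Z$ have $H^1=0$.

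{\rm(iii)} There is a pencil of quintic threefolds over $\Q$, with one singular point on $X_0$ and with $Z$ a union of two rational surfaces, for which the congruence fails.
\end{thm}

\sub{1.8}{Outline.}
We use Hodge modules and no motives. A rational equivalence between $\partial A$ and $C$ lifts $A$ to an absolute Hodge class $\alpha$ of a subquotient of the nearby cycles. One has $a_A=a_C+\alpha$, so $E^\psi_{A,B}$ differs from $\sum E_{C_J,D_J}$ by an extension of $\Q(0)$ by $\Q(1)$. The support of $\alpha$ meets $B$ in finitely many points, so the class of this extension is a product of local terms. The only non-obvious ones reduce to the monomial $t=\prod z_i^{e_i}$, where the map $z_i\mapsto z_i^2$ determines them. This is done in \S3. The theorems in 1.6 and 1.7 are proved in \S4 and \S5.

\section*{\S2. The cycles $C_J$ and the constant $c$}

For curves, the construction of this section is the regularization of the N\'eron pairing by local coordinates used in \cite{G} and \cite{BlJS1}.

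\sub{2.1}{General position.}
Let $|A|,|B|\subset X_0$ be the unions of the supports. We use Chow's moving lemma, which in characteristic zero also gives transversality \cite[Appendix A]{EH}. Moving first the $B_I$ and then the $A_I$, we arrange that:

(a) each $A_I$ and $B_I$ meets all the strata $Y_K\subset Y_I$ properly;

(b) $|A_I|\cap|B_{I'}|=\emptyset$ for $I\neq I'$;

(c) $|A_I|\cap|B_I|$ is finite and misses the $Y_j$, $j\notin I$, and at its points the two supports are smooth and transversal in $Y_I$.

Condition (b) can be met because (a) gives $\dim(|B_{I'}|\cap Y_I)\le p-|I|/2-|I\triangle I'|/2$, which is less than the codimension of $A_I$. The moves change neither $E^\psi_{A,B}$ nor the classes of the boundaries. By (a), formula (1.4.1) now defines cycles.

The \emph{level} of a closed set $T\subset X_0$ is the maximum over $K$ of
$$2\dim(T\cap Y_K)+|K|-2q .$$
By (a), $|A|$ has level $\le0$.

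\sub{2.2}{Moving $\partial A$ off $B$.}
Write $A_I=\sum m_LL$ with $L$ irreducible. Let $\tilde L\subset X$ be the intersection of $p-|I|/2$ general hypersurfaces of large degree containing $L$. For $i\in I$ put $V_{L,i}=\tilde L\cap Y_{I\sm i}$.

At the generic point of $L$ and at the points of $L\cap|B|$, the hypersurfaces cut out $L$ transversally in $Y_I$. Away from $L$, Bertini's theorem shows that $V_{L,i}$ is smooth and meets properly the strata and $|B|\cap Y_{I\sm i}$. Hence $V_{L,i}$ is reduced of pure dimension $\dim L+1$, it meets all strata properly, and $V_{L,i}\cap|B|$ is finite. Its level is $\le1$.

Call \emph{marked} the points of $V_{L,i}\cap|B|$, the generic points of $V_{L,i}$, and the generic points of $V_{L,i}\cap Y_j$ for $j\notin I\sm i$. They are regular points of $V_{L,i}$, so the ideal of $L$ is principal in their semilocal ring. Let $\phi_{L,i}$ be a generator. Put
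$$\phi=\sum_{I,L,i}\epsilon(i,I)\,m_L\,(V_{L,i},\phi_{L,i}),\qquad C=\partial A-\dv\phi,$$
where $\dv\phi_{L,i}$ is viewed as a cycle on $Y_{I\sm i}$. We need three closed sets $R\subset T_0\subset T$:

$R$ is the union of the supports of the $L-\dv\phi_{L,i}$ and of the $|A_I|\cap Y_j$, $j\notin I$;

$T_0$ is the union of $|A|$ and of the loci where $V_{L,i}$ is singular or $\phi_{L,i}$ is not a unit;

$T$ is the union of the $V_{L,i}$.

\noindent The divisor $L-\dv\phi_{L,i}$ contains no marked point of $V_{L,i}$. It follows that $R$, $T_0$, $T$ have levels at most $-1$, $0$, $1$ respectively. Moreover, $C$ is supported on $R$, and
$$R\cap|B|=\emptyset,\qquad T_0\cap|B|=|A|\cap|B|,\qquad T\cap|B|\text{ is finite}.$$

\sub{2.3}{The constant.}
Choose rational functions $z_i$ on $X$ which are local equations of $Y_i$ at all marked points. Then $w_I=t^{-1}\prod_{i\in I}z_i^{e_i}$ is a unit at the points of $|A_I|\cap|B_I|$. For $x\in V_{L,i}\cap|B|$, let $\phi^*_{L,i}(x)$ be $\phi_{L,i}(x)$ if $x\notin L$, and $(\phi_{L,i}/z_i)(x)$ if $x\in L$. Set
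\begin{equation}
c=\prod_{I,L,i}\phi^*_{L,i}(V_{L,i}\cdot D_{I\sm i})^{\epsilon(i,I)m_L}\ \prod_Iw_I(A_I\cdot B_I)^{1/e_I}\ \in k^\times\otimes\Q.\tag{2.3.1}
\end{equation}

Write $c=\prod c_x$, a product over the complex points of $T\cap|B|$. Each $c_x$ is independent of the local equations $z_i$, which may even be chosen on an \'etale neighborhood of $x$. Indeed, near $x\in L\cap|B|$ one has $D_{I\sm i}=\epsilon(i,I)e_ie_I^{-1}B_I$, so multiplying $z_i$ by a unit changes the two products in (2.3.1) by inverse factors.

\section*{\S3. The nearby cycles and the proof of the main theorem}

\sub{3.1}{The weight filtration.}
In this section we work over $\C$ with complexes of mixed Hodge modules \cite{S1}. The complex of Hodge structures $\Gamma_T(U,\mathcal F)$ has cohomology $H^i_T(U,\mathcal F)$, and we put $\HH^i_T(U,\mathcal F)=\Hom(\Q(0),\Gamma_T(U,\mathcal F)[i])$. Connecting morphisms are normalized so that they induce the usual coboundary maps.

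Put $\Psi=\psi^{\un}_t\Q(p)[2p-1]$, so that $H=H^0(X_0,\Psi)$. We use its standard description (\cite{St}, \cite{S1}; see also \cite[\S2]{S2}). Up to a shift, $\Psi$ is a Hodge module. Its weight filtration, renumbered as the monodromy filtration $\Psi_r$ centered at $0$, has graded pieces
\begin{equation}
\cG_r=\bigoplus_{|K|>|r|,\ |K|+r\text{ odd}}\Q_{Y_K}\Big(p-\frac{|K|+r-1}2\Big)[2p-|K|].\tag{3.1.1}
\end{equation}
The connecting morphism $\cG_r\to\cG_{r-1}[1]$ is the sum of the Gysin maps from $Y_{K\cup i}$ to $Y_K$, multiplied by $\epsilon(i,K)$, and of the restrictions from $Y_K$ to $Y_{K\cup i}$, multiplied by $\epsilon(i,K)e_i$.\footnote{This is read off from Steenbrink's complex $\bigoplus_{j\ge0}(\Omega^\bullet_X(\log X_0)/W_j)[1]$ with differential $d+d\log t\,\wedge$. The identification (3.1.1) is given by residues, with suitable signs. The factors $e_i$ come from $d\log t=\sum e_i\,d\log z_i$.} The map $N:\cG_r\to\cG_{r-2}(-1)$ preserves the index $K$ and is $\pm1$ on the summands common to both sides. All this commutes with \'etale localization.

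The structure $H^i(X_0,\cG_r)$ is pure of weight $i+r-1$. So the spectral sequence degenerates at $E_2$, and $\gr_{r-1}H$ is the cohomology of $d_1$ at $H^0(X_0,\cG_r)$. We have $cl(A)\in H^0(X_0,\cG_1)$ and $d_1cl(A)=cl(\partial A)$. The composition of $\sum e_I^{-1}\int_{B_I}:H^0(X_0,\cG_{-1})\to\Q(1)$ with $d_1$ is $\sum\int_{D_J}$. This justifies the definitions in 1.4.

On a smooth variety, cohomology with supports vanishes below twice the codimension. So for a closed set $T'$ of level $\le\ell$ and any open $U$, (3.1.1) gives
\begin{equation}
H^i_{T'}(U,\cG_r)=0\quad\text{if }i<-\ell,\text{ or if }i=-\ell\text{ and }\ell+r\text{ is even}.\tag{3.1.2}
\end{equation}
The same holds for $\HH$.

\sub{3.2}{A common extension.}
Let $M$ be a complex of Hodge structures with a morphism $\beta:M\to\Q(1)[1]$. Suppose that $H^{-1}(\beta)=0$ and that $H^0M$ has weights $\ge-1$. Then $H^0$ of the fiber of $\beta$ is an extension of $H^0M$ by $\Q(1)$. Any Hodge class $x\in\gr_0H^0M$ makes it a framed structure $E(M,x)$.

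A morphism $u:M'\to M$ of such pairs gives $E(M',x)\sim E(M,ux)$. The addition map gives $E(M,x)+E(M,y)\sim E(M,x+y)$. We identify $\Hom(\Q(0),\Q(1)[1])$ with $\C^\times\otimes\Q$ so that $E(\Q(0),1)=[\beta]$.

Put $\cQ=\Psi_1/\Psi_{-1}$, and let $\omega$ be the dualizing complex of $|B|$. The cycles $e_I^{-1}B_I$ define a morphism $\cG_{-1}\to\omega(1)$. Composing it with the connecting morphism $\delta:\cQ\to\cG_{-1}[1]$, we get
$$\beta:\cQ\to\omega(1)[1].$$
A morphism from the $Y_J$-summand of $\cG_0$ to $\omega(1)[1]$ is a cycle of dimension $p-(|J|+1)/2$ on $|B|\cap Y_J$, since that set has at most this dimension. By 3.1 the restriction of $\beta$ is the cycle $D_J$. For any open $U\supset|B|$, the trace map yields $\beta:\Gamma(U,\cQ)\to\Q(1)[1]$.

From now on $U=X_0\sm R$ and $M=\Gamma(U,\cQ)$. Denote again by $a_A\in\gr_0H^0M$ the class defined by $cl(A)$, and let $a_C$ be the image of $\sum a_{C_J}$.

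\begin{lem}
The pair $(M,\beta)$ satisfies the above conditions, and
$$E^\psi_{A,B}\sim E(M,a_A),\qquad\sum_JE_{C_J,D_J}\sim E(M,a_C).$$
\end{lem}

\begin{proof}
The weights of $H^0M$ are $\ge-1$ because the $Y_K\cap U$ are smooth. By (3.1.2), $H^{-1}M=H^{-1}(X_0,\cQ)$. Its weight $-2$ part comes from $H^{-1}(X_0,\cG_0)$, where $\beta=\sum\int_{D_J}=0$. So $H^{-1}(\beta)=0$.

Frame $H^0(X_0,\Psi_1)$ by $cl(A)$ and $b_B$. It has a framed morphism to $H$. It also has one to $E(M,a_A)$, because the fiber of $\beta$ is the pushout of $\Gamma(U,\Psi_1/\Psi_{-2})$ along $\Gamma(U,\cG_{-1})\to\Q(1)$. This proves the first equivalence.

Next, $M_J=\Gamma(Y_J\sm|C_J|)$, twisted and shifted as in $\cG_0$, maps to $M$, and $\beta$ pulls back to $\int_{D_J}$. The cochains relative to $|D_J|$ map to the fiber of $\int_{D_J}$. This gives a framed morphism $E_{C_J,D_J}\to E(M_J,a_{C_J})$, and the second equivalence follows.
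\end{proof}

\sub{3.3}{The class $\alpha$.}
A unit $u$ on a smooth variety defines a class in $\HH^1(\Q(1))$ whose value at a point $x$ is $u(x)$. By (1.2.1), its topological class is $d\log u$. Applying the Gysin maps from the $V_{L,i}\sm T_0$, we obtain from $\phi$ a class
$$r(\phi)\in\HH^0_T(X_0\sm T_0,\cG_0).$$
The shifts in $\cG_0$ are odd. Therefore the coboundary maps of $\cG_0$ take $r(\phi)$ to $-cl(\dv\phi)$ and $a_C$ to $-cl(C)$.

\begin{lem}
{\rm(i)} There is a unique $\alpha\in\HH^0_T(U,\cQ)$ whose image in $\HH^0_T(U,\cG_1)$ is $cl(A)$ and whose restriction to $X_0\sm T_0$ is the image of $r(\phi)$.

{\rm(ii)} In $\gr_0H^0M$ one has $a_A=a_C+\alpha$.
\end{lem}

\begin{proof}
(i) The difference of two solutions comes from some $\eta\in\HH^0_T(U,\cG_0)$. By (3.1.2), $\HH^{-1}_T(X_0\sm T_0,\cG_1)=0$, so $\eta$ vanishes off $T_0$. Then $\eta$ comes from $\HH^0_{T_0}(U,\cG_0)$, which is zero by (3.1.2). This proves uniqueness.

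For existence we use cochains.\footnote{Represent the restrictions $\Q_{X_0}\to\Q_T\to\Q_{T_0}\to\Q_R$ by surjections of complexes, and take $\Hom$ into injective ind-resolutions. The sequences attached to the supports and to $\cG_0\to\cQ\to\cG_1$ then become short exact.} Lift a cocycle representing $cl(A)$ to a cochain $\tilde A$ of $\cQ$ supported on $T_0$. Extend a cocycle representing $r(\phi)$ to a cochain $\tilde r$ of $\cG_0$ supported on $T$. Then $d(\tilde A+\tilde r)$ is a cocycle of $\cG_0$ supported on $T_0$. The group $\HH^1_{T_0}(X_0,\cG_0)$ is a group of cycles, and our cocycle has class $\partial A-\dv\phi=C$. After correcting $\tilde r$ by a cochain supported on $T_0$, the cocycle is supported on $R$. Thus $\tilde A+\tilde r$ is closed on $U$, and its class is $\alpha$.

(ii) By construction, the coboundary of $\alpha$ in $H^1_R(X_0,\cQ)$ is the image of $cl(C)$. So $a_C+\alpha$ has zero coboundary, and it comes from $\gr_0H^0(X_0,\cQ)$. This group embeds in $H^0(X_0,\cG_1)$, which embeds in $H^0(U,\cG_1)$ by (3.1.2). The image of $a_C+\alpha$ there is $cl(A)$.
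\end{proof}

View $\alpha$ as a morphism $\Q(0)\to M$. The two lemmas give
$$E^\psi_{A,B}\sim[\beta\alpha]+\sum_JE_{C_J,D_J}.$$
It remains to show that $\beta\alpha=c$.

\sub{3.4}{Localization.}
The morphism $\beta$ maps $\HH^0_T(U,\cQ)$ to
$$\HH^1_{T\cap|B|}(|B|,\omega(1))=\bigoplus_{x\in T\cap|B|}\C^\times\otimes\Q .$$
Hence $\beta\alpha=\prod\beta_x(\alpha)$, and $\beta_x$ can be computed on any \'etale neighborhood of $x$. Suppose $V=V_{L,i}$ passes through $x$ and $u$ is a unit on $V$ near $x$. Then $r(V,u)$ is the product of $cl(V)$ and the class of an extension of $u$, so
\begin{equation}\beta_x(r(V,u))=u(x)^{(V\cdot D_{I\sm i})_x}.\tag{3.4.1}\end{equation}
If $x\notin|A|$, then $\alpha=r(\phi)$ near $x$, and (3.4.1) gives $\beta_x(\alpha)=c_x$.

Now let $x\in L\cap|B_I|$. On an \'etale neighborhood of $x$ choose the $z_i$, $i\in I$, so that $t=\prod z_i^{e_i}$. By 2.1(c) they extend to coordinates $(z,u,v)$ with $\tilde L=\{u=0\}$ and $|B|=\{z=v=0\}$. Put
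$$\phi^0=\sum_{i\in I}\epsilon(i,I)(V_{L,i},z_i).$$
Near $x$ we have $r(\phi)=m_Lr(\phi^0)+r(\chi)$, where all the functions in $\chi$ are units at $x$. Since $w_I=1$, formula (3.4.1) gives $\beta_x(r(\chi))=c_x$.

The proof of 3.3(i) does not use properness. As $\partial L=\dv\phi^0$ near $x$, it attaches to $(L,\phi^0)$ a class $\alpha^0$ there. By uniqueness, $\alpha=m_L\alpha^0+r(\chi)$ near $x$. For the same reason, $\alpha^0$ is pulled back from the corresponding class on $\mathbb A^n$ with coordinates $(z,u,v)$. Near $x$ the only nonzero member of $B$ is $B_I$. So the next lemma gives $\beta_x(\alpha^0)=1$, and it completes the proof of the theorem in 1.5.

\sub{3.5}{The monomial model.}
Let $X=\mathbb A^n$, $t=\prod_{i\in I}z_i^{e_i}$, $L=\{z=u=0\}$, and $T=\bigcup V_{L,i}$.

\begin{lem}
The $Y_I$-component of $\delta\alpha^0\in\HH^1_T(X_0,\cG_{-1})$ is zero.
\end{lem}

\begin{proof}
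Let $\mu$ be the finite map $(z_i,u,v)\mapsto(z_i^2,u,v)$, so that $t\mu=t^2$. Nearby cycles commute with proper direct images, and $\psi^{\un}_{t^2}\simeq\psi^{\un}_t$. So the split injection $\Q\to\mu_*\Q$ gives a split injection $\theta:\Psi\to\mu_*\Psi$, compatible with the weight filtrations.

Up to a shift, $\Q_{Y_K}$ and $\mu_*\Q_{Y_K}$ have strict support $Y_K$, and the morphisms between them are the multiples of $\mu^*$. Hence $\theta$ acts on the $Y_K$-summand of $\cG_r$ as $\lambda_{r,K}\,\mu^*$ with $\lambda_{r,K}\in\Q^\times$.

Put $\lambda=\lambda_{-1,I}$, and use that $\theta$ commutes with the connecting morphisms. Restriction commutes with $\mu^*$, so $\lambda_{0,I\sm i}=\lambda$ for all $i$. The pullback by $\mu$ of the divisor $Y_I\subset Y_{I\sm i}$ is $2Y_I$, so $\lambda_{1,I}=2\lambda$.

Since $\mu^{-1}T=T$, the map $\theta$ acts on cohomology with supports in $T$. The map $\mu$ is the identity on $Y_I$ and fixes the coordinates $u$. Therefore $\theta\,cl(L)=2\lambda\,cl(L)$ and $\theta\,r(\phi^0)=2\lambda\,r(\phi^0)$. By uniqueness, $\theta\alpha^0=2\lambda\alpha^0$. On the other hand, $\theta$ acts as $\lambda$ on the cohomology of the $Y_I$-summand of $\cG_{-1}$. The component in question is thus killed by $2\lambda-\lambda\neq0$.
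\end{proof}

\section*{\S4. The contribution of a finite prime}

\sub{4.1}{Notation.}
We prove the theorem in 1.6; write $v=v_{\mathfrak p}$. On the regular schemes $\cY_K$ we use the intersection numbers of cycles whose generic fibers are disjoint \cite{GS1}. Such a number $(\cC\cdot\cD)$ depends only on the class of $\cC$ in the Chow group of a closed set whose generic fiber misses $\cD$. These numbers satisfy the projection formula. In the situation of (1.2.1) one has
\begin{equation}(\dv_{\bar V}\phi\cdot\cD)=v(\phi(V\cdot D)).\tag{4.1.1}\end{equation}

Put $\cC'=\partial\bar A-\dv\phi$, the divisors being taken on the $\bar V_{L,i}$, and $\cD'_J=e_J^{-1}(\partial\bar B)_J$. Then $\cC'+\Phi$ is an admissible extension of $C$, and it may be paired with any extension of $D$. So we must show that
\begin{equation}
\sum_J(\cC'_J\cdot\cD'_J)+v(c)=-\sum_Ie_I^{-1}(\Xi\cdot\bar A_I\cdot\bar B_I).\tag{4.1.2}
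\end{equation}

\sub{4.2}{The self-intersection term.}
Put $\Delta_i=\cY_i-\dv z_i$. This divisor contains no marked point.

\begin{lem}
For a component $L$ of $A_I$ and $i\in I$ one has
$$((\bar L-\dv\phi_{L,i})\cdot\bar B_I)_{\cY_{I\sm i}}+v(\phi^*_{L,i}(V_{L,i}\cdot B_I))=(\Delta_i\cdot\bar L\cdot\bar B_I)_{\cY_I}.$$
\end{lem}

\begin{proof}
Blow up $\bar L$ in $\bar V_{L,i}$; this is an isomorphism at the marked points. Let $\cE$ be the exceptional Cartier divisor, and write the pullback of $\cY_i$ as $\cE+\cE_1$. The cycle $\bar L-\dv\phi_{L,i}$ is the direct image of the Cartier divisor
$$\cE':=\cE-\dv\phi_{L,i}=\Delta_i-\cE_1-\dv(\phi_{L,i}/z_i).$$
Intersection of Cartier divisors is commutative \cite[2.4, 20.1]{F}. Hence
$$\cY_i\cdot[\cE']=\cE'\cdot[\cE]+\cE'\cdot[\cE_1]=\Delta_i\cdot[\cE]-\dv(\phi_{L,i}/z_i)\cdot[\cE]-\dv\phi_{L,i}\cdot[\cE_1],$$
where the terms $\cE_1\cdot[\cE]$ and $\cE\cdot[\cE_1]$ have cancelled. This holds in the Chow group of a closed set whose generic fiber misses $|B|$. Push it forward to $\cY_I$, intersect with $\bar B_I$, and apply (4.1.1) to the last two terms.
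\end{proof}

\sub{4.3}{End of the proof.}
The left side of (4.1.2) is a sum of contributions of the pairs $(A_I,B_{I'})$.

Let $I\ne I'$. Then $|A_I|$ misses $|B_{I'}|$, so by (4.1.1) the contribution is $\sum_Je_J^{-1}((\partial\bar A_I)_J\cdot(\partial\bar B_{I'})_J)$. There are no terms unless $|I\triangle I'|=2$, and in that case there are two. By (1.4.1) and the projection formula, they are opposite multiples of the intersection number of the restrictions of $\bar A_I$ and $\bar B_{I'}$ to $\cY_{I\cup I'}$. So the contribution is zero.

Let $I=I'$. By the lemma and (4.1.1), the contribution is $e_I^{-1}(\Delta\cdot\bar A_I\cdot\bar B_I)$, where
$$\Delta=\sum_{i\in I}e_i\Delta_i+\sum_{j\notin I}e_j\cY_j+\dv w_I=-\Xi .$$
This proves (4.1.2). If the $\cY_K$ are smooth, one can take $\Phi=0$. \qed

\section*{\S5. Isolated singularities}

\sub{5.1}{Strict cycles.}
We use the notation of 1.7. The second map in (1.7.1) is the composition
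$$H\to H/\operatorname{Im}N\to H_{n-1}(X_0)(1-p)\hookrightarrow H^{n-1}(Y\sm Z)(p).$$
The middle arrow is injective by the local invariant cycle theorem. It is surjective because the Milnor fibers are $(n-2)$-connected. The last arrow is bijective for $n>2$, and for $n=2$ the degree condition puts $a_C$ in its image on $\gr_0$. Since $\gr_0H=\operatorname{Ker}N^2\oplus\operatorname{Im}N$, the lifting of $a_C$ in 1.7 exists and is unique. The statement about $b_D$ is dual.

Call a system on $\tilde X$ \emph{short} if $A_I=0$ for $|I|>2$. For $i<j$ write $A_{ij}=-A_{ji}=A_{\{i,j\}}$. Then
$$(\partial A)_i=\sum_jA_{ji},\qquad(\partial A)_{ijl}=(e_iA_{jl}+e_jA_{li}+e_lA_{ij})|_{Y_{ijl}}\quad(i<j<l).$$

\begin{lem}
For short Bloch systems $A$, $B$, the framing $(a_A,b_B)$ is the one attached in 1.7 to $C=(\partial A)_0$ and $D=(\partial B)_0$.
\end{lem}

\begin{proof}
Only sets with $|K|\ge4$ occur in $\cG_{\pm3}$, so $N^2a_A=0$ and $b_BN^2=0$. In $\cQ$ the class $a_A$ is represented by $\tilde A+y$, where $\tilde A$ is supported on $P$ and $y$ is a topological cochain of $\cG_0$ with $dy=-cl(\partial A)$. As in 3.3, this means that it restricts to $a_C$ on $Y\sm Z$.

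The extension by zero of $\Psi|_{Y\sm Z}$ has no nonzero morphisms to shifts of $\omega(1)$. So its map to $\cQ$ lifts uniquely to the fiber of $\beta$. Computing this lifting through $\Psi_1$ and through the $Y$-summand of $\cG_0$ shows that $b_B$ extends $b_D$.
\end{proof}

Call a Bloch cycle $C$ \emph{strict} if $C=(\partial A)_0$ in $CH_{p-1}(Z)$ for a short system $A$ all of whose other boundary components are rationally trivial. By the lemma and (1.5.2), \emph{the congruence in 1.7 holds for strict cycles.}

\sub{5.2}{Proof of 1.7(i).}
The hypothesis means that each singular point has local coordinates over its residue field, with positive weights, in which the lowest weight part of $t$ has an isolated critical point. Let $X'$ be the weighted blowup and $\tau:\tilde X\to X'$ the given map. On $X'$ write $\dv t=Y'+P'$, where $Y'$ is the strict transform. Then $|P'|$ is a disjoint union of weighted projective spaces. Put $Z'=Y'\cap|P'|$.

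All these varieties have quotient singularities, so cap product with the fundamental class identifies operational classes on them with cycle classes \cite{V}. Thus a $(p-1)$-cycle on $Z'$ can be written as $C'=\xi\cap(P'\cdot Y')$, with $\xi$ an operational class on $Z'$. Its pullback to $Y$ is $C=\xi\cap(\tau^*P'\cdot Y)$. Suppose $C$ is a Bloch cycle. We show that it is strict.

First, $C'$ has degree zero on each component of $|P'|$. For $n=2$ this is assumed. For $n>2$ it holds because $C'=\tau_*C$ is homologically trivial on $Y'$, and each component of $P'$ is anti-ample on itself. So $C'=0$ in $CH(|P'|)$. The operational class $\gamma\mapsto\xi\cap(Y'\cdot\gamma)$ on $|P'|$ takes $P'$ to $C'$, hence it is zero.

Write $\tau^*Y'=\sum m_iY_i$, with $m_0=1$, and put
$$A_{ji}=(e_jm_i-e_im_j)\,\xi\cap Y_{ij}.$$
This makes sense because $Y_{ij}$ maps to $Z'$ when the coefficient is nonzero. Direct substitution gives $(\partial A)_{ijl}=0$ and $(\partial A)_0=C$. For $i>0$,
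$$(\partial A)_i=\xi\cap((m_i\dv t-e_i\tau^*Y')\cdot Y_i)=-e_i\,\xi\cap(\tau^*Y'\cdot Y_i)=0 .$$
In the middle equality we use that $\xi$ is defined on all of $Y_i$ when $m_i\ne0$. \qed

\sub{5.3}{Cycles on the exceptional fiber.}

\begin{lem}
Let $\gamma_i\in CH^p(Y_i)$, $i>0$, be homologically trivial classes that agree on the $Y_{ij}$. Then there is a $p$-cycle $\zeta$ on $P$, homologically trivial on $P$, whose class in $CH^p(\tilde X)$ restricts to the $\gamma_i$.
\end{lem}

\begin{proof}
Compactify $X$ and $\tilde X$ smoothly, in the same way, away from the special fiber. We use the cohomology groups $R^iCH^p$ of the weight complexes of Gillet and Soul\'e \cite[\S\S2, 3]{GS2}. They form long exact sequences like cohomology with compact supports. For a smooth projective variety they equal $CH^p$ in degree $0$ and vanish in other degrees. The group $R^0CH^p(P)$ consists of the collections of classes on the $Y_i$ that agree on the $Y_{ij}$.

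Since $\tilde X\sm P$ is the complement of finitely many points in $X$, we get $R^1CH^p(\tilde X\sm P)=0$. So the $\gamma_i$ come from a class on $\tilde X$. Subtract from it the pullback of its direct image on $X$. This does not change the restrictions, and it gives a class $\zeta$ supported on $P$.

The boundary of a neighborhood of $P$ is a union of spheres $S^{2n-1}$, so $H^n_P(\tilde X)\simeq H^n(P)$. The weights of these groups are $\ge n$ and $\le n$ respectively. Hence they are pure and embed in $\bigoplus_{i>0}H^n(Y_i)$. So $\zeta$ is homologically trivial on $P$.
\end{proof}

\sub{5.4}{Proof of 1.7(ii).}
We show that any Bloch cycle $C$ is homologous on $Z$ to a strict one.

Represent the lifting $a$ of $a_C$ by a Hodge class in $H^0(\cG_1)$. It has components on the double surfaces and on the quadruple points. Since $N^2a=0$, the second component lies in the image of $H^{-1}(\cG_{-2})$. Up to twist, both this group and $H^{-1}(\cG_2)$ equal $\bigoplus H^0(Y_{ijl})$. So we can remove the second component by subtracting a $d_1$-coboundary. The Lefschetz $(1,1)$ theorem and 5.1 now give a short Bloch system $A$ over $\bar k$ such that $(\partial A)_0$ is homologous to $C$ on $Z$. Averaging its Galois conjugates, we get one over $k$.

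The Jordan blocks of $N$ have size at most $4$, so the hypothesis means that $\gr_{-3}H=0$. By 3.1 the map $d_1:\bigoplus H^1(Y_{ij})\to\bigoplus H^1(Y_{ijl})$ is then onto. So is the corresponding map of Picard varieties, also on $k$-points tensored with $\Q$. Adding homologically trivial divisors to the $A_{ij}$, we make all $(\partial A)_{ijl}$ rationally trivial.

Since $\sum e_lY_l$ is principal, on $Y_{ij}$ we have
$$e_j(\partial A)_i-e_i(\partial A)_j=\sum_{l\ne i,j}(e_iA_{jl}+e_jA_{li}+e_lA_{ij})|_{Y_{ijl}}=0 .$$
Apply 5.3 to $\gamma_i=e_i^{-1}(\partial A)_i$. Write $\zeta=\sum\eta_i$, with $\eta_i$ a divisor on $Y_i$ and $\eta_0=0$. The short system $A'_{ji}=(e_i\eta_j-e_j\eta_i)|_{Y_{ij}}$ has $(\partial A')_i=e_i\,\zeta\cdot Y_i$ and $(\partial A')_{ijl}=0$. So $A-A'$ shows that $(\partial A)_0-\zeta\cdot Y$ is strict. This cycle is homologous to $C$ on $Z$.

Finally, suppose the components $Z_i$ of $Z$ have $H^1=0$. Over $\C$, the maps $CH_1(Z_i)\to H_2(Z_i)$ are injective, and $CH_1(Z_i\cap Z_j)=H_2(Z_i\cap Z_j)$. The Mayer--Vietoris presentations of $CH_1(Z)$ and $W_{-2}H_2(Z)$ then show that $CH_1(Z)$ embeds in $H_2(Z)$. So $C$ itself is strict. \qed

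\sub{5.5}{A nonzero height.}
For 1.7(iii) we need a consequence of a classical transcendence theorem \cite[Ch.~4]{W}. It states the following. Let $G$ be a commutative algebraic group over $\bar\Q$, and let $\C\to G(\C)$ be an analytic homomorphism taking algebraic values at five $\Q$-linearly independent points. Then the Zariski closure of its image has dimension at most one. The link between heights and compact subgroups used below goes back to Bertrand \cite{Be}.

\begin{lem}
An elliptic curve $\Theta$ over $\Q$ of rank $\ge5$ has a rational point $y$ with $\langle y,y\rangle_\Theta\not\equiv0$.
\end{lem}

\begin{proof}
Otherwise the pairing, being symmetric, vanishes on $\Theta(\Q)$. Take a non-torsion point $y_0$, and let $G$ be the generalized Jacobian with modulus $(y_0)+(0)$. It is an extension of $\Theta$ by $\mathbb G_m$ which does not split up to isogeny. The map $C\mapsto\langle E_{C,(y_0)-(0)}\rangle$ defines a continuous homomorphism $\nu:G(\C)\to\R$, equal to $\log|\cdot|$ on $\C^\times$.

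By assumption, each point of $\Theta(\Q)$ has a multiple that lifts to $G(\Q)\cap\operatorname{Ker}\nu$. So this group has rank $\ge5$. It lies in the compact one-dimensional Lie group $G(\R)\cap\operatorname{Ker}\nu$. By the quoted theorem, the identity component of the latter lies in a one-dimensional algebraic subgroup of $G$. That subgroup maps onto $\Theta$, a contradiction.
\end{proof}

\sub{5.6}{Proof of 1.7(iii).}
Take $\Theta$ and $y$ as in the lemma; such curves exist \cite{M}. The pencils $|(0)+(y)|$ and $|(0)+(-y)|$ embed $\Theta$ in a split quadric $Q_2=\{g_2=0\}\subset\mathbb P^3$. There it is cut out transversally by a smooth quadric $Q_1=\{g_1=0\}$. Let $C$ be the difference of two lines from the two rulings of $Q_2$, so that $C\cdot\Theta$ has class $2y$. Choose a smooth quintic $\{g=0\}$ transversal to $Q_1$, $Q_2$ and $\Theta$. Consider, near $t=0$, the pencil
$$X:\quad x_0\,g_1g_2+g=t\,x_0^5\qquad\text{in }\mathbb P^4\times\mathbb A^1,$$
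where $g_1,g_2,g$ are forms in $x_1,\dots,x_4$. By transversality, the only singular point of $X_0$ is $o=(1:0:0:0:0)$. The total space is smooth.

Blow up $o$. If $s$ is a local equation of the exceptional $\mathbb P^3$, then $t=s^4(g_1g_2+sg)$. Now blow up the surface $Q_1=\{s=g_1=0\}$. In the charts $s=g_1s'$ and $g_1=sw$ we get
$$t=g_1^5\,s'^4(g_2+s'g),\qquad t=s^5(wg_2+g).$$
This is a simple normal crossing divisor $Y+4Y_1+5Y_2$, with $Y_1=\mathbb P^3$. Here $Y_{01}=Q_2$, $Y_{12}=Q_1$ and $Y_{012}=\Theta$, while $Y_{02}$ is the blowup of $Q_1$ at the $20$ points $g_2=g=0$. So $Z=Y_{01}\cup Y_{02}$ is a union of two rational surfaces.

Let us check that $C\subset Y_{01}$ is a Bloch cycle. Projection from $o$ identifies $X_0\sm\{g_1g_2=0\}$ with $\mathbb P^3\sm(Q_1\cup Q_2)$. Each divisor $\{g_i=0\}$ on $X_0$ is a cone over an irreducible curve. Hence $Y$ is rational, and $H^2(Y)$ is spanned by the hyperplane class and the restrictions of $Y_1$ and $Y_2$. These classes come from $\tilde X$. They vanish on $C$, because $C$ is rationally trivial on $Y_1=\mathbb P^3$.

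Take $A_{10}=C$ and $A_{20}=A_{12}=0$. Then $(\partial A)_0=C$, the classes $(\partial A)_1$ and $(\partial A)_2$ are zero, and $(\partial A)_{012}=-5\,C\cdot\Theta$ has class $-10y$. So $A$ is a short Bloch system. Since $e_{012}=20$, the lemma in 5.1 and (1.5.2) give
$$\langle E^\psi_{C,C}\rangle-\langle C,C\rangle_Y\equiv5\langle y,y\rangle_\Theta\not\equiv0 .$$
This proves 1.7(iii). \qed

\end{document}
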